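# A short proof of the sample–measurement tradeoff in support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramesh, Murthy and Tyagi showed that $\Theta\big((k/m)^2\log k(d-k)\big)$ samples are necessary and sufficient to recover the common support of random $k$-sparse vectors in $\mathbb R^d$ from $m$ Gaussian measurements per sample, when $(\log k)^2\le m<k/2$. We give a short proof with explicit constants that covers all $1\le m<k/2$. The upper bound needs only the mean and variance of one statistic. The lower bound needs only Fano's inequality and the fact that a Gram determinant is a product of squared heights. The same arguments give the upper bound for subgaussian models and the tight dependence on Gaussian noise.

## 1. The theorem and its background

Let $S\subset[d]$ be an unknown set of size $k$. A *sample* is a pair $(G,Y)$ with
$$Y=GX=\sum_{l\in S}X_l\,g_l .$$
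Here $G$ is an $m\times d$ matrix with columns $g_1,\dots,g_d$. The entries of $G$ and the coordinates $X_l$, $l\in S$, are independent $N(0,1)$ variables, and $X_l=0$ for $l\notin S$. This is the model of [1], with matrices and measurements multiplied by $\sqrt m$.

Let $n^*(m,k,d)$ be the least $n$ for which some estimator, given $n$ independent samples, outputs $S$ with probability at least $2/3$ for every $S$.

**Theorem 1.** *If $1\le m<k/2$ and $k<d$, then*
$$\frac1{12}\,\frac{k^2}{m^2}\,\log d\;\le\; n^*(m,k,d)\;\le\;\Big\lceil 3072\,\frac{k^2}{m^2}\Big\rceil\,\big\lceil\log_2 (3d)\big\rceil .$$

The hypotheses force $d\ge4$, so $\sqrt d\le k(d-k)\le d^2$. Hence $n^*=\Theta\big((k/m)^2\log k(d-k)\big)$, which is the main theorem of [1] without its hypothesis $m\ge(\log k)^2$. We have not optimized the constants.

### Previous work

The upper bound in [1] averages the scores $\langle g_i,Y\rangle^2$ over the samples and keeps the $k$ largest averages. The analysis conditions on the matrices and derives a separation condition. It then verifies that condition through five concentration lemmas for norms and inner products of columns.

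The lower bound in [1] compares supports in pairs. It uses a trace inequality, the Hoffman–Wielandt inequality, and a fourth inverse moment of the smallest eigenvalue of a Wishart matrix.

The same authors later proved an upper bound for deterministic signals when $m\ge2\log(d/\delta)$, where $\delta$ is the error probability [2]. That proof again uses a separation condition, now verified with Rosenthal's inequality. The lower bound is quoted from [1]. Their paper [3] on multiple supports quotes both bounds. I know of no other proof of the theorem.

### What is new

- **A simpler upper bound.** We keep the score of [1] but aggregate it by a median of means. A calculation of two moments then replaces the separation condition and all its concentration lemmas.
- **A simpler lower bound.** We compare every support with the average covariance. The trace terms cancel exactly, and no eigenvalue estimate is needed.
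- **Stronger conclusions.** Theorem 1 holds down to $m=1$, as conjectured in [1, Remark 2]. Theorem 4 proves the tight dependence on noise, which [1, Remark 4] suggested from simulations.

Sections 2 and 3 are the whole proof of Theorem 1. Section 4 gives the extensions. Section 5 explains why both changes also avoid problems in the original argument.

The tools are classical. The median of means goes back to [4, 5, 6], and a median trick is used for a different step in [3]. Fano's inequality with a covariance-matched Gaussian has been used for related support problems in [7, 8, 9]. Applying it to one large and one small family of supports follows [7].

### Standard facts used

Logarithms are natural unless marked otherwise. We write $|\cdot|$ for the Euclidean norm and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$.

**(F1) Chi-square moments.** For a positive integer $p$, $\mathbb E(\chi_s^2)^p=s(s+2)\cdots(s+2p-2)$. Also $\mathbb E\log\chi^2_s=\log2+\psi(s/2)$, where the digamma function satisfies $\psi'(x)=\sum_{j\ge0}(x+j)^{-2}$.

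**(F2) Gaussian divergence.** For positive definite $m\times m$ matrices $A$ and $B$,
$$\mathrm{KL}\big(N(0,A)\,\|\,N(0,B)\big)=\tfrac12\big[\operatorname{tr}(B^{-1}A)-m+\log\det B-\log\det A\big].$$

**(F3) Fano's inequality** (see [10]). Suppose a possibly randomized estimator identifies each of $M$ laws $P_1,\dots,P_M$ from $n$ independent samples with probability at least $2/3$. Then for every law $Q$,
$$\frac nM\sum_{t=1}^M\mathrm{KL}(P_t\|Q)\ \ge\ \frac23\log M-\log2 .$$
(The left side is an upper bound on the mutual information between a uniform index $t$ and the samples.) For $M\ge4$, the right side is at least $\frac16\log M$.

## 2. The upper bound

**Lemma 2 (median of means).** *Suppose that each of several independent samples gives scores $V_1,\dots,V_d$, all of variance at most $v$. Suppose that $\mathbb EV_i=\mu$ for $i\notin S$ and $\mathbb EV_i\ge\mu+\Delta$ for $i\in S$, where $v,\Delta>0$. Then, for $0<\delta<1$, the set $S$ can be recovered with probability at least $1-\delta$ from $\lceil64v/\Delta^2\rceil\,\lceil\log_2(d/\delta)\rceil$ samples.*

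*Proof.* Split the samples into $L=\lceil\log_2(d/\delta)\rceil$ blocks of size $\lceil64v/\Delta^2\rceil$. For each $i$, average $V_i$ within each block and take the median of the $L$ averages. Output the $k$ indices with the largest medians.

By Chebyshev's inequality, a block average misses its expectation by $\Delta/2$ or more with probability at most $1/16$. For a given $i$, this happens in at least half of the blocks with probability at most $2^L16^{-L/2}=2^{-L}\le\delta/d$. So with probability at least $1-\delta$, all medians for $i\in S$ lie above $\mu+\Delta/2$ and all other medians lie below it. $\square$

We apply the lemma to $V_i=\langle g_i,Y\rangle^2$. Given $G$, the variable $\langle g_i,Y\rangle$ is centered Gaussian with variance
$$U_i=\sum_{l\in S}\langle g_i,g_l\rangle^2 .$$
Thus $\mathbb EV_i=\mathbb EU_i$ and $\mathbb EV_i^2=3\|U_i\|_2^2$.

For $l\ne i$, the variable $\langle g_i,g_l\rangle$ is $N(0,|g_i|^2)$ given $g_i$. Since $|g_i|^2\sim\chi_m^2$, (F1) gives
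$$
\begin{aligned}
\mathbb E\langle g_i,g_l\rangle^2&=m, &\qquad \mathbb E\langle g_i,g_l\rangle^4&=3m(m+2)\le 3(m+1)^2,\\
\mathbb E\langle g_i,g_i\rangle^2&=m(m+2), & \mathbb E\langle g_i,g_i\rangle^4&=m(m+2)(m+4)(m+6)\le (m+1)^2(m+5)^2 .
\end{aligned}
$$
The left column gives
$$\mathbb EV_i=km+m(m+1)\mathbf 1_{\{i\in S\}}.$$
The right column, the triangle inequality, and $m+5\le 4m+2\le2k$ give
$$\|U_i\|_2\le\sqrt3\,k(m+1)+(m+1)(m+5)\le4k(m+1).$$
So Lemma 2 applies with $\Delta=m(m+1)$ and $v=48k^2(m+1)^2$, for which $64v/\Delta^2=3072k^2/m^2$. Taking $\delta=1/3$ proves the upper bound. $\square$

Like the estimator of [1], this one runs in time $O(dnm)$.

## 3. The lower bound

Suppose that $n$ samples suffice. Fix an integer $D$ with $k<D\le d$, and consider only the supports $S\subset[D]$. There are $\binom Dk\ge4$ of them.

**Step 1: compare with the average covariance.** For $T\subset[d]$, put $A_T=\sum_{l\in T}g_lg_l^\top$. Under the law $P_S$ of one sample, $Y$ is $N(0,A_S)$ given $G$, and $A_S$ is almost surely positive definite. The average of $A_S$ over our supports is
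$$B=\frac kD\,A_{[D]}.$$
Let $Q$ be the law under which $G$ has its usual distribution and $Y$ is $N(0,B)$ given $G$. Let $J$ be the average of $\mathrm{KL}(P_S\|Q)$ over our supports.

Apply (F2) conditionally on $G$. The term $\operatorname{tr}(B^{-1}A_S)-m$ averages to zero over $S$, so
$$J=\tfrac12\big(f(D)-f(k)\big),\qquad\text{where } f(r)=\mathbb E\log\det\big(A_{[r]}/r\big).$$

**Step 2: compute the determinant.** The matrix $A_{[r]}$ is the Gram matrix of $m$ independent standard Gaussian rows in $\mathbb R^r$. Its determinant is the product of the squared distances from each row to the span of the earlier rows. These squared distances have laws $\chi^2_r,\chi^2_{r-1},\dots,\chi^2_{r-m+1}$; this is Bartlett's decomposition. By (F1),
$$f(r)=\sum_{a=0}^{m-1}\ell(r-a)-m\log r,\qquad \ell(s)=\log 2+\psi(s/2).$$
Use this formula to define $f$ for all real $r\ge k$. For $s>1$,
$$\ell'(s)=\sum_{j\ge0}\frac2{(s+2j)^2}\le\sum_{j\ge0}\Big(\frac1{s+2j-1}-\frac1{s+2j+1}\Big)=\frac1{s-1}.$$
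Therefore, for $r\ge k>2m$,
$$f'(r)\le\frac m{r-m}-\frac mr=\frac{m^2}{r(r-m)}\le\frac{2m^2}{r^2}.$$
Integrating from $k$ to $D$ gives
$$J\le m^2\Big(\frac1k-\frac1D\Big).\tag{1}$$

**Step 3: choose $D$.** By (F3), $nJ\ge\frac16\log\binom Dk$. Use (1) first with $D=k+1$, and then with $D=d$ and $\binom dk\ge(d/k)^k$. This gives
$$n\ge\frac{k^2}{6m^2}\log k\qquad\text{and}\qquad n\ge\frac{k^2}{6m^2}\log\frac dk .$$
The average of these two inequalities is $n\ge\frac{k^2}{12m^2}\log d$. This completes the proof of Theorem 1. $\square$

## 4. Extensions

Now let $Y=GX+W$, where the noise $W$ has independent centered entries of variance $m\sigma^2$. This corresponds to variance $\sigma^2$ in the normalization of [1].

### 4.1 Subgaussian and heavier-tailed models

The upper bound in [1] is also stated for subgaussian signals, matrices and noise, and for unequal signal variances. Our argument needs only a few finite moments.

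**Theorem 3.** *Let $1\le k<d$ and $0<\delta<1$. Suppose that all entries of $G$, $X$ and $W$ are independent and centered, with*
$$\mathbb EG_{al}^2=1,\qquad \mathbb EX_l^2=\lambda_l,\qquad \mathbb EW_a^2=m\sigma^2,$$
$$\|G_{al}\|_8\le K,\qquad \|X_l\|_4\le K\sqrt{\lambda_l},\qquad \|W_a\|_4\le K\sigma\sqrt m .$$
*Suppose that $\lambda_l=0$ for $l\notin S$ and $0<\lambda_{\min}\le\lambda_l\le\lambda_{\max}$ for $l\in S$. Assume that $m\ge2$ or that $G$ is Gaussian. Then the estimator of Section 2 recovers $S$ with probability at least $1-\delta$ from*
$$O\bigg(K^{12}\Big(\frac{\lambda_{\max}(k/m+1)+\sigma^2}{\lambda_{\min}}\Big)^2\log\frac d\delta\bigg)$$
*samples. The implied constant is absolute.*

*Proof.* We have $\langle g_i,Y\rangle=\sum_{l\in S}X_l\langle g_i,g_l\rangle+\langle g_i,W\rangle$. Given $G$, the summands are independent and centered. Hence
$$\mathbb EV_i=m\sum_l\lambda_l+m^2\sigma^2+\lambda_i\big(\mathbb E|g_i|^4-m\big).$$
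Now $\mathbb E|g_i|^4\ge m^2$ always, and $\mathbb E|g_i|^4=m(m+2)$ for Gaussian $G$. Under either assumption we may take $\Delta=\lambda_{\min}m^2/2$.

If variables $\xi_t$ are independent and centered, possibly only after conditioning, then expansion and Cauchy–Schwarz give
$$\mathbb E\Big(\sum_t\xi_t\Big)^4=\sum_t\mathbb E\xi_t^4+3\sum_{s\ne t}\mathbb E\,\xi_s^2\xi_t^2\le3\Big(\sum_t\|\xi_t\|_4^2\Big)^2.\tag{2}$$
Thus $\|\langle g_i,g_l\rangle\|_4^2\le\sqrt3K^4m$ for $l\neq i$, and $\|\langle g_i,W\rangle\|_4^2\le\sqrt3K^4m^2\sigma^2$. The triangle inequality gives $\|\langle g_i,g_i\rangle\|_4^2\le K^4m^2$. Applying (2) to $\langle g_i,Y\rangle$ and using $K\ge1$, we obtain
$$\|V_i\|_2=\|\langle g_i,Y\rangle\|_4^2\le3K^6m^2\big(\lambda_{\max}(k/m+1)+\sigma^2\big).$$
Apply Lemma 2 with $v$ equal to the square of the right side. $\square$

In the subgaussian model of [1], $K$ is an absolute constant. Theorem 3 therefore gives the upper bounds on sample size in [1, Theorems 2 and 3]. It does not need the condition $\lambda_{\min}/\lambda_{\max}>k/(k+m-1)$ imposed there.

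Some assumption is needed at $m=1$. If $G$ is a single row of random signs and $X$ is Gaussian with unit variances on $S$, then the law of $(G,Y)$ does not depend on $S$.

### 4.2 The dependence on noise is tight

**Theorem 4.** *Add independent noise $W\sim N(0,m\sigma^2I)$ to the model of Theorem 1. For $1\le m<k/2$, $k<d$ and all $\sigma\ge0$, the sample complexity is $\Theta\big((k/m+\sigma^2)^2\log d\big)$, with absolute constants.*

*Proof.* Theorem 3 gives the upper bound. The lower bound $n\ge\frac1{12}(k/m)^2\log d$ still holds, because an estimator given noiseless data could add the noise itself. It remains to prove $n\ge\frac1{12}\sigma^4\log d$ for $\sigma>0$.

Put $\tau=m\sigma^2$ and $F(A)=\log\det(A+\tau I)$. Repeat Step 1 of Section 3 with covariances $A_S+\tau I$ and $B+\tau I$. The traces cancel again, so $J$ is the average over $S$ of $\frac12\mathbb E[F(B)-F(A_S)]$.

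At a positive semidefinite $A$, the second derivative of $F$ in a symmetric direction $H$ is
$$-\big\|(A+\tau I)^{-1/2}H(A+\tau I)^{-1/2}\big\|_{\mathrm F}^2\ \ge\ -\|H\|_{\mathrm F}^2/\tau^2,$$
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Expand $F(A_S)$ around $B$ by Taylor's theorem. The linear term averages to zero over $S$, so
$$J\le\frac{\mathbb E\|A_S-B\|_{\mathrm F}^2}{4\tau^2},$$
where the right side does not depend on $S$.

Put $c_l=\mathbf 1_{\{l\in S\}}-k/D$ for $l\le D$. Then $\sum c_l=0$ and $\sum c_l^2=k(1-k/D)$. Consequently $A_S-B=\sum_{l\le D}c_l(g_lg_l^\top-I)$, a sum of independent centered matrices. Since $\mathbb E\|g_lg_l^\top-I\|_{\mathrm F}^2=m(m+1)$,
$$J\le\frac{m(m+1)\,k(1-k/D)}{4m^2\sigma^4}\le\frac{k^2}{\sigma^4}\Big(\frac1k-\frac1D\Big).$$
This is (1) with $k^2/\sigma^4$ in place of $m^2$. Step 3 now gives $n\ge\frac1{12}\sigma^4\log d$. $\square$

## 5. Two remarks on the original argument

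These remarks concern the arXiv text of [1]; I have not checked them against the journal version. They are not used above.

**The plain average does not cover all $d$.** In the noiseless Gaussian model, fix $m$, $S$ and any $C>0$. Take $n=\lceil C\log d\rceil$ and let $d\to\infty$. For $i\in S$, the average of $V_i$ converges in probability to a constant, by the law of large numbers.

Let $R$ be the largest value of $|Y|$ among the $n$ samples. The law of $Y$ is unbounded and does not depend on $d$, so $R\to\infty$ in probability. The columns outside $S$ are independent of all the measurements. In the sample attaining $R$, the scores outside $S$ are therefore $R^2Z_i^2$ for $d-k$ independent standard Gaussians $Z_i$.

With probability tending to one, some $Z_i^2$ exceeds $\log d$. The average score of that index is then at least $R^2(\log d)/n$, which tends to infinity in probability. So keeping the $k$ largest plain averages fails with probability tending to one. The guarantee for that particular estimator in [1, Theorem 2] thus needs a restriction on $d$, such as the one in [2]. The median of means needs none.

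**The pairwise divergence is not controlled by eigenvalues alone.** The lower bound in [1] uses $\operatorname{tr}(B^{-1}A)\le\sum_i a_i/b_i$, where $a_i$ and $b_i$ are the eigenvalues of $A$ and $B$ in decreasing order. This fails for $A=\operatorname{diag}(2,1)$ and $B=\operatorname{diag}(1,2)$, where the two sides are $5/2$ and $2$. In Section 3 the trace term cancels, so it never has to be estimated.
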